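\documentclass[oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\tX}{\widetilde{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bchi}{\overline{\chi}}
\newcommand{\gen}{\mathfrak{g}}

\title[Generic $\Q$-Gorenstein surface singularities]{On the geometric genus of generic $\Q$-Gorenstein surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Normal surface singularities, Gorenstein singularities, rational homology spheres, geometric genus, elliptic sequence, natural line bundles}
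\subjclass[2020]{Primary 32S05, 32S25, 32S50; Secondary 14B05, 14J17}

\begin{abstract}
The elliptic sequence computes the geometric genus of an elliptic Gorenstein surface singularity whose link is a rational homology sphere. We construct its analogue, a forest of \emph{characteristic cycles}, for every resolution graph with such a link. It gives a combinatorial formula for the smallest geometric genus of a $\Q$-Gorenstein singularity with a prescribed link. The resolution of any $\Q$-Gorenstein singularity with this link has arbitrarily small $\Q$-Gorenstein deformations which attain the minimum. For these generic structures we also determine from the graph the cohomology of natural line bundles, the multivariable Hilbert function and the maximal ideal cycle.

As an application we list the Seifert homology spheres which support only one value of the geometric genus among Gorenstein singularities: they are the spheres $\Sigma(2,3,r)$ and eleven others.
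\end{abstract}

\maketitle

\section{Introduction}

\subsection{} The Artin--Laufer program asks which analytic invariants of a normal surface singularity can be computed from its link. Its main test case is the geometric genus $p_g$. Artin \cite{Artin} characterized the vanishing of $p_g$ topologically, and Laufer \cite{La77} did the same for Gorenstein singularities with $p_g=1$. N\'emethi \cite{Nell} proved that if an elliptic singularity is Gorenstein and its link is a rational homology sphere, then $p_g$ is the length of the \emph{elliptic sequence} of Laufer and Yau \cite{Yau}.

These results suggested that $p_g$ might be topological for all $\Q$-Gorenstein singularities with rational homology sphere link. Luengo, Melle and N\'emethi \cite{LMN} showed that this fails already for Gorenstein germs with link $\Sigma(2,13,31)$. On the other hand, Popescu-Pampu \cite{PP} proved that every topological type supports a $\Q$-Gorenstein structure, and a Gorenstein one if it is numerically Gorenstein. The program therefore leads to the following question.
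\begin{center}
\emph{What is the geometric genus of a generic $\Q$-Gorenstein singularity with a given link?}
\end{center}

Without the $\Q$-Gorenstein condition the question was answered by Nagy and N\'emethi \cite{NNII}. Their generic structures are usually not Gorenstein. On an elliptic graph, for instance, they have $p_g=1$, whatever the length of the elliptic sequence. A solution in the Gorenstein case thus needs an extension of the elliptic sequence to arbitrary graphs. The search for such `characteristic' sequences was proposed by L\'aszl\'o \cite{Las}, who recovered the elliptic sequence from the canonical polynomial of the link.

In this article we construct such an extension and answer the question for all rational homology sphere links.

\subsection{}\label{ss:term} Throughout, $(X,o)$ is a complex normal surface singularity whose link is a rational homology sphere, and $\tX$ is a good resolution with exceptional curve $E=\sum_vE_v$ and graph $\Gamma$. Let $L=\Z\langle E_v\rangle_v$ be the intersection lattice, $L'\subset L\otimes\Q$ its dual, $\cS'=\{l\in L':(l,E_v)\le0\text{ for all }v\}$ the Lipman cone, and $\cS=\cS'\cap L$. We write $l\succ0$ if all the coefficients $l_v$ are positive; this holds on $\cS'\setminus\{0\}$. The anti-canonical cycle $Z_K\in L'$ is defined by $(Z_K,E_v)=E_v^2+2$, and $\chi(l)=-(l,l-Z_K)/2$.

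Given $l\succ0$, we look at the connected components of the positive part of $Z_K-cl$ as $c$ runs over the positive rational numbers. Finitely many of them satisfy the integrality and boundary conditions of Definition \ref{def:char}; these are the \emph{characteristic cycles} of $l$. Some of them, selected by a parity condition and by an inequality extending Laufer's definition of a minimally elliptic cycle, are called \emph{essential} (Definition \ref{def:ess}). Let $\nu(l)$ be the number of essential cycles, and set
$$\bchi(l):=\chi(l)-\nu(l),\qquad \gen(\Gamma):=1-\min_{l\in\cS\setminus\{0\}}\bchi(l).$$
These numbers are obtained from $\Gamma$ by a finite computation.

\subsection{} Our main result is the following. Here $\cO_{\tX}(-l)$ denotes the natural line bundle with Chern class $-l$.

\begin{theorem}\label{thm:main}
Assume that $(X,o)$ is $\Q$-Gorenstein.
\begin{enumerate}
\item One has $p_g(X,o)\ge\gen(\Gamma)$, and for every $l\in L'$ with $l\succ0$
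$$h^1(\cO_{\tX}(-l))\ \ge\ \chi(l)-\min_{l'\in l+L_{\ge0}}\bchi(l').$$
\item The surface $\tX$ has arbitrarily small deformations, which are resolutions of $\Q$-Gorenstein singularities with the same graph, for which all these inequalities are equalities.
\end{enumerate}
\end{theorem}

Together with \cite{PP}, this shows that \emph{$\gen(\Gamma)$ is the minimum of $p_g$ over the $\Q$-Gorenstein singularities with the given link.} If $Z_K\in L$, these singularities are exactly the Gorenstein ones. Replacing $\bchi$ by $\chi$ gives the formulae of \cite{NNII}, so $\nu$ accounts for the cohomology forced by the $\Q$-Gorenstein condition. On a numerically Gorenstein elliptic graph, the essential cycles of the maximal ideal cycle reproduce the elliptic sequence (see \ref{ss:ell}). Corollary \ref{cor:hilb} gives further invariants of the structures in (2).

For Seifert homology spheres we determine exactly when the geometric genus is the same for all Gorenstein structures.

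\begin{theorem}\label{thm:seifert}
Let $2\le p_1<\dots<p_n$ be pairwise coprime, $n\ge3$. All Gorenstein singularities with link $\Sigma(p_1,\dots,p_n)$ have the same geometric genus if and only if $n=3$ and $\frac1{p_1}+\frac2{p_2}+\frac2{p_3}>1$. These triples are
$$(2,3,r),\quad (2,5,r)\text{ with }r\le19,\quad (2,7,9),\quad (3,4,r)\text{ with }r\le11,\quad (3,5,7).$$
\end{theorem}

Neumann and Wahl proved that a Gorenstein singularity with such a link is an equisingular deformation of a Brieskorn complete intersection if and only if it has the same $p_g$ (\cite{NW90}, see also \cite[Introduction]{NW05}). So the list consists of the Seifert homology spheres for which their Splice Type Conjecture holds in its original Gorenstein form.

\subsection{} The proof of Theorem \ref{thm:main} deforms $\tX$ by regluing it along Hamiltonian flows of the Gorenstein form. On a very general member of this family, any two sections $s,t$ of Serre dual natural line bundles on a cycle $D$ satisfy $ds\wedge dt=0$. The main step is to show that this equation forces $D$ to be characteristic.

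Some ingredients are borrowed. Deforming a resolution by regluing goes back to Laufer \cite{La73} and underlies \cite{NNII}. Gluings which preserve a $2$-form appear in \cite{PP}. The role of $ds\wedge dt$ is modelled on that of the Gaussian map in the deformation theory of theta characteristics of smooth curves \cite{Nag}.

\subsection{} Section \ref{s:prel} collects preliminaries. Section \ref{s:char} introduces the characteristic and essential cycles, and Section \ref{s:gen} constructs the generic structures. Section \ref{s:shape} computes the cohomology of natural line bundles without fixed components. Section \ref{s:formula} completes the proof of Theorem \ref{thm:main}. Section \ref{s:appl} discusses elliptic graphs and proves Theorem \ref{thm:seifert}.

\section{Preliminaries: natural line bundles and their sections}\label{s:prel}

A general reference for this section is \cite{Nbook}.

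\subsection{Cycles} The curves $E_v$ are rational and $\Gamma$ is a tree. We write $Z_K=\sum_vk_vE_v$. The letters $A,D,Z$ denote effective integral cycles. The support $|D|$ is a set of vertices, and $\partial D$ is the set of vertices outside $|D|$ which are adjacent to it. We call $D$ \emph{connected} if $|D|$ is non-empty and connected. In that case each $w\in\partial D$ has exactly one neighbour in $|D|$.

We say that $a=b$ \emph{near $D$} if $a_v=b_v$ for all $v\in|D|\cup\partial D$. We write $l\perp D$ if $(l,E_v)=0$ for all $v\in|D|$.

\subsection{Natural line bundles} By the exponential sequence, ${\rm Pic}(\tX)$ and ${\rm Pic}(D)$ are extensions of free abelian groups by vector spaces. In particular they are torsion free. For $l\in L'$ the natural line bundle $\cO(l)$ is the unique line bundle with $\cO(l)^{\otimes n}\simeq\cO(nl)$ whenever $nl\in L$. Taking powers and using torsion freeness we obtain:

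\begin{lemma}\label{lem:tors}
Let $a,b\in L'$ and $\gamma\in\Q$, with $a=\gamma b$ near $D$. If $\gamma=1$, then $\cO_D(a)\simeq\cO_D(b)$. For any $\gamma$, if $\cO_D(b)$ is trivial, then so is $\cO_D(a)$.
\end{lemma}

By Riemann--Roch, $\chi(\cO_D(-l))=\chi(D)-(l,D)=\chi(l+D)-\chi(l)$. Hence for $l'\in l+L_{\ge0}$ the cohomology sequence of $\cO(-l')\subset\cO(-l)$ gives
\begin{equation}\label{eq:compare}
h^1(\cO(-l))-\chi(l)=h^1(\cO(-l'))-\chi(l')+\dim\frac{H^0(\cO(-l))}{H^0(\cO(-l'))}.
\end{equation}
In particular $p_g=h^1(\cO(-E))$. By Grauert--Riemenschneider vanishing, $h^1(\cO(-l))=0$ for $l\in Z_K+\cS'$. Therefore
\begin{equation}\label{eq:GR}
H^1(\tX,\cO(-l))=H^1(\cO_Z(-l))\quad\text{whenever } Z+l\in Z_K+\cS'.
\end{equation}

\subsection{Carriers} A section $s\in H^0(\cO_D(-l))$ is \emph{regular} if it vanishes identically on no $E_v$, $v\in|D|$. If $l\perp D$, a regular section trivializes $\cO_D(-l)$.

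For $A\le D$ the sheaf $\cO_A(-l-D+A)$ is a subsheaf of $\cO_D(-l)$. The \emph{carrier} of $s$ is the smallest $A$ for which $s$ lies in this subsheaf. Since $\cO_D$ has no embedded points, $D_v-A_v$ is the vanishing order of $s$ at a general point of $E_v$ (taken to be $D_v$ if $s$ is zero there). Thus $s$ is a regular section on its carrier $A$. It is a sum of sections whose carriers are the connected components of $A$.

\begin{lemma}\label{lem:carrier}
\begin{enumerate}
\item[(a)] Let $A_1,\dots,A_n$ be non-zero cycles such that, at each vertex, their non-zero coefficients are pairwise distinct. Sections with these carriers are linearly independent. The carrier of a linear combination of them is the maximum of the $A_i$ which occur in it.
\item[(b)] Suppose that any two sections of $\cO_D(-l)$ with the same connected carrier have a non-trivial linear combination with smaller carrier. Then $h^0(\cO_D(-l))$ is at most the number of connected cycles which occur as carriers.
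\end{enumerate}
\end{lemma}

\begin{proof}
For (a), compare vanishing orders along each $E_v$. For (b), choose one section for each connected carrier. By induction on the carrier, they span all the sections.
\end{proof}

\subsection{The $\Q$-Gorenstein condition} \emph{From now on all singularities are $\Q$-Gorenstein.} Thus for some $r>0$ there is a nowhere vanishing $r$-canonical form $\omega^r$ on $\tX\setminus E$. Its divisor on $\tX$ is $-rZ_K$, so $\Omega^2_{\tX}\simeq\cO(-Z_K)$ by torsion freeness. If $Z_K\in L$, one can take $r=1$.

We regard $\omega$ as a multivalued $2$-form. Likewise, by taking roots, we regard a local section of $\cO(-l)$ as a multivalued function. Near $E_v\cap E_w=\{x=y=0\}$ it has the form $x^{l_v}y^{l_w}u$ with $u$ holomorphic, and its branches differ by roots of unity. The isomorphism $\cO(-Z_K)\to\Omega^2_{\tX}$ is multiplication by $\omega$. By Serre duality,
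$$T_l(D):=H^0\big(\cO_D(-(Z_K-D-l))\big)\simeq H^1(\cO_D(-l))^*.$$
For $A\le D$, the space $T_l(A)$ consists of the elements of $T_l(D)$ with carrier $\le A$.

Let $\cD$ be the finite set of cycles $D>0$ such that $D_v\le k_v$ for all $v\in|D|$.

\begin{lemma}\label{lem:bound}
If $H^0(\cO_D(-l))$ and $T_l(D)$ both contain regular sections, then $D\in\cD$.
\end{lemma}

\begin{proof}
Their product is a regular section of $\cO_D(D-Z_K)$. Since $H^1(\cO(-Z_K))=0$, it lifts to a global section of $\cO(D-Z_K)$, whose order along $E_v$ is $k_v-D_v$ for $v\in|D|$. A power of this section is a holomorphic function on $\tX\setminus E$. By the normality of $X$ it has no poles.
\end{proof}

\section{The characteristic cycles}\label{s:char}

In this section we fix $l\in L'$ with $l\succ0$.

\subsection{The construction}

\begin{definition}\label{def:char}
A connected cycle $D$ is a \emph{level cycle} of $l$, of level $c\in\Q_{>0}$, if
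$$Z_K-D=cl-B\quad\text{near }D$$
for some $B\in L_{\ge0}$ supported on $\partial D$. It is \emph{exact} if $B=0$, and \emph{canonical} if it is exact and $l\perp D$. It is \emph{characteristic} if it has level $1$, or it is exact of level $2$, or it is canonical.
\end{definition}

A canonical cycle is the anti-canonical cycle of the subgraph supporting it, so it has $\chi(D)=0$. We write $N(l)$ for the number of characteristic cycles, $N_l(A)$ for the number of those which are $\le A$, and $n_l(A)$ for the number of canonical cycles $\le A$.

The support of a level cycle is a connected component of $\{v:k_v>cl_v\}$. Hence, if $D\ne D'$ have levels $c\le c'$, there are two possibilities. Either their supports are disjoint and non-adjacent, or $c<c'$, $|D'|\subset|D|$ and $D'_v<D_v$ on $|D'|$. So the level cycles form a forest, Lemma \ref{lem:carrier}(a) applies to them, and their number is at most $\sum_v\max\{k_v,0\}$.

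With $d=-(l,D)$, a level cycle satisfies
\begin{equation}\label{eq:chi}
2\chi(D)=-cd-(B,D),\qquad 2\chi(\cO_D(-l))=(2-c)d-(B,D).
\end{equation}
Note that $(B,D)>0$ unless $B=0$.

A canonical cycle $D'\le A$ is \emph{interior} to $A$ if $A-D'=\gamma l$ near $D'$ for some $\gamma>0$. Let $i_l(A)$ be the number of these cycles. A canonical cycle $D'$ is interior to every level cycle $D>D'$. Indeed, on $\partial D'$ we have $k_w=c'l_w>cl_w$, so $\partial D'\subset|D|$ and $D-D'=(c'-c)l$ near $D'$.

\begin{definition}\label{def:ess}
By induction on $D$, a characteristic cycle $D$ is \emph{essential} if at least one of the following holds.
\begin{enumerate}
\item[(E1)] $D$ has level $1$.
\item[(E2)] $D$ is exact of level $2$, and $\chi(l+\lfloor D/2\rfloor)-\chi(l)+\#\{D'<D\text{ essential}\}$ is odd.
\item[(E3)] $D$ is canonical, and $\chi(A)+n_l(A)-i_l(A)>0$ for every connected $A\le D$.
\end{enumerate}
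The number of essential cycles is denoted by $\nu(l)$.
\end{definition}

If no canonical cycle lies strictly below $D$, the inequality in (E3) says that $D$ is a minimally elliptic cycle. Since $\nu$ is bounded by $\sum_v\max\{k_v,0\}$ and the sublevel sets of $\chi$ are finite, the minima in Theorem \ref{thm:main} are found by a finite search.

\begin{example}
On a star-shaped graph we list the coefficient of the central vertex first, and then the legs from the centre outwards. The graph of $\Sigma(2,5,21)$ has self-intersections $(-1;-2;-3,-2;-11,-2)$ and $Z_K=(54;27;22,11;6,3)$. Take $l=(10;5;4,2;1,1)$, so that $\chi(l)=-1$. Its characteristic cycles are $D_c=Z_K-cl$ for $c=1,2,3$.

The cycle $D_3$ is canonical but not essential, since $A=(4;2;2,1;1,0)$ has $\chi(A)=-1$ and $n_l(A)=0$. The cycle $D_2$ is essential, since $\chi(l+\lfloor D_2/2\rfloor)-\chi(l)=-1$. Thus $\nu(l)=2$ and $\bchi(l)=-3$.
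\end{example}

\subsection{The sections carried by characteristic cycles} The results of this subsection hold for every $\Q$-Gorenstein structure.

\begin{lemma}\label{lem:interior}
Let $A>0$.
\begin{enumerate}
\item[(a)] If $\cO_A(-l)$ has a regular section, then $h^0(\cO_A(-l))\ge1+i_l(A)$.
\item[(b)] If $\cO_D(-l)$ is trivial for every $D$ interior to $A$, then $h^0(\cO_A)\ge1+i_l(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $\cO_D(-l)$ is trivial for each interior $D$. By Lemma \ref{lem:tors}, so are $\cO_D(-l-A+D)$ and $\cO_D(-A+D)$. This gives a section with carrier $D$. There is also a section with carrier $A$, and Lemma \ref{lem:carrier}(a) applies.
\end{proof}

We say that $\cO(-l)$ has \emph{no fixed components} if it has a global section which vanishes identically on no $E_v$. This implies $l\in\cS'$.

\begin{lemma}\label{lem:exist}
If $\cO(-l)$ has no fixed components, then $h^1(\cO(-l))\ge N(l)$. If equality holds, then $h^1(\cO_A(-l))=N_l(A)$ for every $A>0$.
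\end{lemma}

\begin{proof}
By (\ref{eq:GR}) and Lemma \ref{lem:carrier}(a), it is enough to find a regular element of $T_l(D)$ for each characteristic $D$. By Lemma \ref{lem:tors}, the bundle $\cO_D(-(Z_K-D-l))$ is $\cO_D(B)$ if $D$ has level $1$, it is $\cO_D(-l)$ if $D$ is exact of level $2$, and it is trivial if $D$ is canonical. Each of these has a regular section.
\end{proof}

For an exact cycle of level $2$, the bundle $\cO_D(-l)$ is a theta characteristic. The invariance of the parity of theta characteristics is classical \cite{Mum}; for non-reduced divisors see \cite{ESV}. We need the following explicit form.

\begin{lemma}\label{lem:parity}
If $D$ is exact of level $2$, then $h^1(\cO_D(-l))\equiv\chi(l+\lfloor D/2\rfloor)-\chi(l)\pmod 2$.
\end{lemma}

\begin{proof}
Put $\theta=\cO_D(-l)$. Then $\theta^2$ is the dualizing sheaf $\omega_D$, so $h^0(\theta)=h^1(\theta)$. Write $D=2A+R$ with $A=\lfloor D/2\rfloor$. For $v\in|R|$ the degree of $\theta(-A)$ on $E_v$ is $-1+(R-E_v,E_v)/2$. So every vertex of the forest $|R|$ has even valency in it, and therefore is isolated. Hence $\theta(-A)|_R$ has no cohomology, and $V:=H^0(\theta|_{A+R})=H^0(\theta|_A)$.

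The kernel of $\theta\to\theta|_{A+R}$ is $\omega_A\otimes\theta^{-1}$. The connecting map is thus a map $\delta:V\to V^*$, and
$$h^0(\theta)=h^1(\theta|_A)+h^0(\theta|_A)-{\rm rank}\,\delta.$$
If $s_i$ are local lifts of $s\in V$ to $\theta$, then $\langle\delta s,s\rangle$ is the trace of the cocycle $(s_i-s_j)s_i$ of $\omega_D$. Since $2(A+R)\ge D$, we have $(s_i-s_j)^2=0$. The cocycle is therefore the coboundary $(s_i^2-s_j^2)/2$. So $\delta$ is alternating and has even rank, which gives $h^0(\theta)\equiv\chi(\theta|_A)$.
\end{proof}

\begin{prop}\label{prop:alless}
If $\cO(-l)$ has no fixed components and $h^1(\cO(-l))=N(l)$, then $\nu(l)=N(l)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:exist}, $h^1(\cO_A(-l))=N_l(A)$ for all $A$. We show by induction that each characteristic $D$ is essential. For level $1$ this is the definition. If $D$ is exact of level $2$, then $h^1(\cO_D(-l))=1+\#\{D'<D\text{ essential}\}$, and Lemma \ref{lem:parity} gives (E2).

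Let $D$ be canonical. We claim that every characteristic $D'\le D$ is canonical. Since $l\perp D'$, only level $1$ needs an argument. The characteristic cycles strictly below such a $D'$ have level $>1$, so they are canonical and interior to $D'$. Lemma \ref{lem:interior}(a) gives $h^0(\cO_{D'}(-l))\ge N_l(D')=h^1(\cO_{D'}(-l))$. By (\ref{eq:chi}) with $d=0$, the cycle $D'$ is exact.

Now for connected $A\le D$ the bundle $\cO_A(-l)$ is trivial. Hence $h^1(\cO_A)=n_l(A)$ and $h^0(\cO_A)\ge1+i_l(A)$, which gives (E3).
\end{proof}

\section{Generic $\Q$-Gorenstein structures}\label{s:gen}

In this section $W$ is any good resolution of $(X,o)$, and $E$, $L'$, $Z_K$, $\cD$ refer to $W$.

\subsection{The property (G)} Differentiation of multivalued functions maps $\cO(-l)$ to $\Omega^1(\log E)(-l)$, and it preserves divisibility by the equation of $D$. Hence, for $s\in H^0(\cO_D(-l))$ and $t\in T_l(D)$, we get a well defined section
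$$ds\wedge dt\in H^0\big(D,\Omega^2_W(E+D-Z_K)|_D\big).$$

\begin{definition}
We say that $W$ \emph{satisfies} (G) if the following hold for all $D>0$, $l\in L'$, $s\in H^0(\cO_D(-l))$ and $t\in T_l(D)$.
\begin{enumerate}
\item[(G1)] $ds\wedge dt=0$.
\item[(G2)] If $v\in|D|$, $l_v\ne0$, and neither $s$ nor $t$ vanishes identically on $E_v$, then $D_v\ne k_v$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:down}
Let $\pi:W'\to W$ be the blow up of a point of $E$. If $W'$ satisfies {\rm(G)}, then so does $W$.
\end{lemma}

\begin{proof}
The section $s$ pulls back to a section of $\cO_{\pi^*D}(-\pi^*l)$. Since $Z_K^{W'}\le\pi^*Z_K$, the pullback of $t$ gives an element of $T_{\pi^*l}(\pi^*D)$. Both conditions can be checked at general points of the curves $E_v$, where $\pi$ is an isomorphism.
\end{proof}

\subsection{Hamiltonian regluing}\label{ss:family} At a smooth point of $E$ lying on $E_v$ there are centred coordinates with $E=\{x=0\}$ and
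$$\omega=x^{-k_v}dx\wedge dy.$$
Indeed, if $\omega=x^{-k_v}u\,dx\wedge dy$, replace $y$ by $\int_0^yu\,dy$. On $\{y\ne0\}$ consider the closed forms
$$\alpha_j=d(x^{j+1-k_v}/y)\quad(j\in\Z,\ 0\le j\le k_v-1),\qquad \alpha_*=dy/y\quad(\text{only if }k_v\in\Z_{>0}).$$
The vector fields defined by $\iota_\xi\omega=\alpha$ are
$$\xi_j=-x^j\big(y^{-2}x\partial_x+(j+1-k_v)y^{-1}\partial_y\big),\qquad \xi_*=x^{k_v}y^{-1}\partial_x.$$
They are single valued, holomorphic on $\{y\neq0\}$ and tangent to $E$. Their flows preserve $\omega$.

Fix a positive integer $M$ larger than $(E+A-2Z_K,E_v)$ for all $A\in\cD$ and all $v$. On each $E_v$ choose $M$ points for each index $j$, and one point for the index $*$ if it occurs. We take all these points distinct and smooth on $E$, with disjoint coordinate bidiscs $U_p$ as above.

A neighbourhood of $E$ is the union of the $U_p$ and an open set $U_0$ which meets each $U_p$ in a region $\epsilon<|y|<2\epsilon$. Reglue $U_p$ to $U_0$ by the time $\tau_p$ flow $\Phi_p$ of the vector field attached to $p$. After shrinking around $E$, we obtain a holomorphic family $W_\tau$ over a small polydisc $\Delta$, with $W_0=W$.

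The curves $E_v$ and the form $\omega^r$ glue in this family. By Grauert's criterion, each $W_\tau$ is a good resolution of a $\Q$-Gorenstein singularity with the same graph. Every cycle $D$ gives a proper flat family over $\Delta$. The natural line bundles extend as well: their local sections $s_0$ on $U_0$ and $s_p$ on $U_p$ are glued by $s_p=s_0\circ\Phi_p$, using the branch which is continuous in $\tau$.

\begin{lemma}\label{lem:gauss}
Let $D\in\cD$ and $l\in L'$. If $h^0(\cO_D(-l))$ is constant in this family near some $\tau\in\Delta$, then {\rm(G1)} and {\rm(G2)} hold on $W_\tau$ for this $D$ and $l$.
\end{lemma}

\begin{proof}
By Grauert's base change theorem, $s$ extends to the nearby fibres. Fix a chosen point $p\in E_v$, with its $\xi$ and $\alpha$. Differentiating the gluing relations with respect to $\tau_p$ gives
$$\dot s_p=\dot s_0\circ\Phi_p+\xi(s_p),\qquad \dot s_q=\dot s_0\circ\Phi_q\quad(q\ne p).$$
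So the cocycle which equals $\xi(s)$ on $U_0\cap U_p$ and zero on the other overlaps is trivial in $H^1(\cO_D(-l))$. Up to a non-zero constant, its Serre pairing with $t$ is the integral of $t\,\xi(s)\,\omega$ over a small torus $\mathbb T\subset U_0\cap U_p$ on which $|x|$ and $|y|$ are constant (Laufer's description of the duality, \cite{La72}, cf. \cite[\S2.2]{NNII}). Since $\xi(s)\,\omega=ds\wedge\alpha$, we get
\begin{equation}\label{eq:res}
\int_{\mathbb T}t\,ds\wedge\alpha=0.
\end{equation}
If $\alpha=\alpha_j=dh$, then $h\,t\,ds$ is single valued. By Stokes' theorem, (\ref{eq:res}) becomes $\int_{\mathbb T}h\,ds\wedge dt=0$.

Suppose that $ds\wedge dt$ has carrier $A\ne0$, and take $v\in|A|$. Along $E_v$,
$$ds\wedge dt=x^{k_v-A_v-1}\big(g(y)+O(x)\big)\,dx\wedge dy,$$
where $g$ represents a non-zero section of a line bundle on $E_v$ of degree $(E+A-2Z_K,E_v)<M$. For $j=A_v-1$ the last integral equals $(2\pi i)^2g(0)$. So $g$ vanishes at $M$ points, a contradiction. This proves (G1).

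Suppose that (G2) fails, so that $D_v=k_v$. At the point with index $*$ write $s=x^{l_v}\sigma$ and $t=x^{-l_v}\rho$. The leading term of (G1) says that $\sigma\rho$ is constant on $E_v$, and this constant is not zero. The integral (\ref{eq:res}) for $\alpha_*$ then equals $(2\pi i)^2\,l_v\,(\sigma\rho)(0,0)\ne0$, a contradiction.
\end{proof}

\subsection{Existence of generic structures} Put $\tX^{(0)}=\tX$, and let $\tX^{(n+1)}$ be the blow up of all double points of the exceptional curve of $\tX^{(n)}$.

\begin{definition}
The resolution $\tX$ of a $\Q$-Gorenstein singularity is \emph{generic} if $\tX^{(2p_g)}$ satisfies (G).
\end{definition}

By Lemma \ref{lem:down}, every good resolution between $\tX^{(2p_g)}$ and $\tX$ then satisfies (G) too.

\begin{prop}\label{prop:generic}
Every $\tX$ has arbitrarily small deformations $\tX_\tau$ with the same graph which are generic and satisfy $h^1(\cO_{\tX_\tau}(-l))\le h^1(\cO_{\tX}(-l))$ for all $l\in L'$.
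\end{prop}

\begin{proof}
Apply \ref{ss:family} to $W=\tX^{(2p_g)}$. For each of the countably many pairs $(D,l)$, the numbers $h^i(\cO_D(-l))$ take their minimal values outside a proper closed analytic subset of $\Delta$. Choose $\tau$ outside all these subsets, as close to $0$ as we wish. By Lemma \ref{lem:gauss}, (G1) and (G2) hold on $W_\tau$ whenever $D\in\cD$.

The general case reduces to this one. If $s$ vanishes on $E_u$ for some $u\in|D|$, replace $(D,l)$ by $(D-E_u,l+E_u)$ and restrict $t$. If $t$ vanishes on $E_u$, replace $D$ by $D-E_u$ and restrict $s$. This changes neither $ds\wedge dt$ nor the data at the vertex $v$ in (G2). We end with $D=0$, or with regular $s$ and $t$, in which case $D\in\cD$ by Lemma \ref{lem:bound}. So $W_\tau$ satisfies (G).

Let $\tX_\tau$ be obtained from $W_\tau$ by contracting the curves created by the blow ups. Pullback under a blow up preserves cohomology, so the required inequalities follow from (\ref{eq:GR}) and the choice of $\tau$. In particular $p_g$ does not increase, and $\tX_\tau$ is generic by Lemma \ref{lem:down}.
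\end{proof}

\section{The cohomology of line bundles without fixed components}\label{s:shape}

We now prove that the inequality of Lemma \ref{lem:exist} is an equality for generic structures.

\subsection{Pairs of dual sections} A section on $D$ is called \emph{clean} if it is regular and does not vanish at any double point of $E$ lying on $D$.

\begin{prop}\label{prop:key}
Assume that $W$ satisfies {\rm(G)}. Let $l\succ0$, let $D$ be connected, let $s\in H^0(\cO_D(-l))$ be clean, and let $t\in T_l(D)$ be regular. Then:
\begin{enumerate}
\item[(a)] for every $t'\in T_l(D)$ there is a constant $\lambda$ such that $t'-\lambda t$ is not regular;
\item[(b)] $D$ is a characteristic cycle of $l$, and it is exact if $l\perp D$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $b=Z_K-D-l$.

(a) At a general point of some $E_v$, $v\in|D|$, write $s=x^{l_v}\sigma$, $t=x^{b_v}\rho$ and $t'=x^{b_v}\rho'$. By (G1), on $\{x=0\}$ both $\rho$ and $\rho'$ solve the linear equation $l_v\sigma\,\partial_y\rho=b_v\rho\,\partial_y\sigma$. Hence they are proportional on $E_v$.

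(b) {\bf Step I: $D$ is a level cycle.} Consider a double point $E_v\cap E_w$ with $v\in|D|$. Since $s$ is clean and $l_v\neq0$, there are coordinates in which $s=x^{l_v}y^{l_w}$. Write
$$t=x^{b_v}y^{b_w}\sum t_{ij}x^iy^j,$$
the sum being over the monomials not divisible by $x^{D_v}y^{D_w}$. By (G1), $t_{ij}=0$ unless $(b_v+i,b_w+j)$ is proportional to $(l_v,l_w)$. So the exponents which occur lie on a line of positive slope. Since $t$ is regular, one of them is $(0,j_0)$ for some $j_0\geq0$. Therefore $t$ equals $x^{b_v}y^{b_w+j_0}$ times a unit. If $w\in|D|$, regularity along $E_w$ forces $j_0=0$. If $w\in\partial D$, we put $B_w=j_0$.

This defines $B\in L_{\ge0}$ supported on $\partial D$, and $t$ is a clean section of $\cO_D(-b-B)$. Since $D$ is connected, $b+B=(c-1)l$ near $D$ for some $c\in\Q$. Equivalently, $Z_K-D=cl-B$ near $D$. Lemma \ref{lem:bound} gives $c\ge0$, and (G2) gives $c\ne0$.

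Put $d=-(l,D)$. Since $s$ is regular, $d\ge0$, with equality exactly when $l\perp D$. Since $t$ is regular, $(c-1)d\ge0$. We continue by induction on $D$, for all $l$ simultaneously.

{\bf Step II: the case $c\ge2$ or $d=0$.} Let $D'<D$ be a connected carrier of an element of $T_l(D)$. The section $s|_{D'}$ is clean. By induction $D'$ is characteristic, and its level is $>c$. If $c\ge2$, it is therefore canonical. If $d=0$, then $l\perp D'$, so it is again canonical by induction. In both cases $D'$ is interior to $D$.

Part (a), Lemma \ref{lem:carrier}(b) and Lemma \ref{lem:interior}(a) now give
$$h^1(\cO_D(-l))\le1+i_l(D)\le h^0(\cO_D(-l)).$$
By (\ref{eq:chi}), $(2-c)d\ge(B,D)$. Hence $B=0$, and $c=2$ or $d=0$. This proves (b) in the present case.

{\bf Step III: the case $c<2$ and $d>0$.} Here $c\ge1$, and for $c=1$ there is nothing to prove. Suppose that $1<c<2$. We exchange the roles of $s$ and $t$. By adding to $b+B$ an integral cycle supported away from $|D|\cup\partial D$, we obtain $\bar l\succ0$ with $\bar l=(c-1)l$ near $D$. Then $t$ is a clean section of $\cO_D(-\bar l)$, and $s$ is a regular element of $T_{\bar l}(D)=H^0(\cO_D(-l+B))$. For $\bar l$ the cycle $D$ has level $c/(c-1)>2$, and $-(\bar l,D)>0$. This contradicts Step II.
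\end{proof}

By (\ref{eq:GR}) and Lemmas \ref{lem:carrier}(b) and \ref{lem:exist} we obtain:

\begin{corollary}\label{cor:clean}
Assume that $W$ satisfies {\rm(G)} and $l\succ0$. If $\cO(-l)$ has a global section whose restriction to $E$ is clean, then $h^1(\cO(-l))=N(l)$.
\end{corollary}

\subsection{Base points at the double points of $E$} We remove such base points by blowing up. The next lemma compares the characteristic cycles before and after one blow up.

\begin{lemma}\label{lem:blow}
Let $\pi:W'\to W$ be the blow up of $E_v\cap E_w$, with exceptional curve $F$. Let $l\succ0$ and $l'=\pi^*l+mF$ with $m\in\Z_{\ge1}$. Assume that $\cO(-l')$ has no fixed components and $h^1(\cO(-l'))=N(l')$. Then
$$N(l')\le N(l)+m(m+1)/2.$$
\end{lemma}

\begin{proof}
Put $f^c=Z_K^{W'}-cl'$. At the vertices of $W$ its coefficients are those of $Z_K-cl$, and
\begin{equation}\label{eq:F}
f^c_F=f^c_v+f^c_w-1-cm.
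\end{equation}
Let $c_0$ be the unique solution of $f^c_F=0$. Let $\delta_c$ be the number of characteristic cycles of $l'$ of level $c$, minus the corresponding number for $l$. We have to bound $\sum_c\delta_c$.

By (\ref{eq:F}), a level cycle containing $F$ in its support also contains $v$ or $w$. The characteristic cycles containing neither $v$ nor $w$ are the same on both surfaces. So we only consider those containing $v$ or $w$. On $W'$ there are at most two of them at each level.

If $f^c_F>0$, there is at most one, and it contains $F$. It is not canonical, since $(l',F)=-m\ne0$. So it has level $1$ or is exact of level $2$, and the same is true of its push forward. Hence $\delta_c\le0$.

If $f^c_F\le0$, then $F$ is a neighbour of such a cycle, so $c=1$ or $c=c_0$. If $c\in\{1,2\}$ and there are two such cycles, the push forward of their sum is characteristic for $l$. We conclude that $\delta_c\le0$ for $c\notin\{1,c_0\}$, that $\delta_1,\delta_2\le1$, and that $\delta_{c_0}\le2$. Thus $\sum_c\delta_c\le3$, which settles the case $m\ge2$.

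Let $m=1$. Suppose that $f^1_F<0$ and that there is a cycle of level $1$ containing, say, $v$. Then $f^1_F$ and $f^1_v$ are integers, and (\ref{eq:F}) gives $f^1_w\in\Z_{\le0}$. So this cycle is the only one, and it is also characteristic for $l$. Thus $\delta_1\le0$ unless $c_0=1$, and it remains to exclude $\delta_{c_0}=2$.

In that case $c_0\notin\{1,2\}$, and there are two cycles $D_1$, $D_2$ of level $c_0$, containing $v$ and $w$ respectively. By (\ref{eq:F}), $c_0=(D_1+D_2,F)-1$ is an integer, so $c_0\ge3$. Hence $D_1$, $D_2$ and all characteristic cycles below them are canonical. Let $q$ be their total number, and put $A=D_1+D_2+F$.

A level cycle containing $F$ has level $<c_0$, so its coefficient at $v$ exceeds $A_v$. Therefore $h^1(\cO_A(-l'))=N_{l'}(A)=q$ by Lemma \ref{lem:exist}. The $q-2$ cycles strictly below $D_1$ or $D_2$ are interior to $A$, since their neighbours lie in $|D_1|$ or $|D_2|$. So $h^0(\cO_A(-l'))\ge q-1$ by Lemma \ref{lem:interior}(a). This contradicts
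$$\chi(\cO_A(-l'))=\chi(F)-(D_1+D_2,F)-(l',F)=1-c_0\le-2.\qedhere$$
\end{proof}

\begin{theorem}\label{thm:shape}
Let $\tX$ be generic and $l\succ0$. If $\cO(-l)$ has no fixed components, then
$$h^1(\cO(-l))=N(l)=\nu(l).$$
\end{theorem}

\begin{proof}
Let $\mathfrak b$ be the base ideal of $\cO(-l)$. It has finite colength. Let $z$ be a general section. The cokernel of $z:\cO\to\mathfrak b\,\cO(-l)$ is supported on a curve without compact components, so $h^1(\mathfrak b\,\cO(-l))\le p_g$. The space $H^0(\cO(-l)/\mathfrak b\,\cO(-l))$ embeds into $H^1(\mathfrak b\,\cO(-l))$, so $\mathfrak b$ has colength at most $p_g$. Consequently the curve $\{z=0\}$ meets $E$ with multiplicity at most $2p_g$ at each double point.

Blow up, one at a time, the double points lying on the strict transform of this curve. Suppose that its intersection multiplicities with the two branches at a centre are $I_1,I_2\ge1$. Then its intersection multiplicities with the reduced exceptional curve at the two new double points are at most $I_1$ and $I_2$, which are less than $I_1+I_2$. So the process stops, and the surfaces $W_0=\tX,W_1,\dots,W_n$ which it produces are dominated by $\tX^{(2p_g)}$. In particular $W_n$ satisfies (G).

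Let $l_i$ be the cycle of orders of $z$ on $W_i$. Then $l_{i+1}=\pi^*l_i+mF$ with $m\ge1$, and $\chi(l_{i+1})=\chi(l_i)+m(m+1)/2$. Since $z$ is general, it has minimal order along every exceptional curve of $\tX^{(2p_g)}$. Hence all the bundles $\cO(-l_i)$ have the same global sections, and (\ref{eq:compare}) gives
$$h^1(\cO(-l_{i+1}))=h^1(\cO(-l_i))+m(m+1)/2.$$
By Corollary \ref{cor:clean}, $h^1(\cO(-l_i))=N(l_i)$ for $i=n$. By Lemmas \ref{lem:blow} and \ref{lem:exist} and descending induction, the same holds for all $i$. Proposition \ref{prop:alless} gives $N(l)=\nu(l)$.
\end{proof}

\section{Essential cycles and the formula for the geometric genus}\label{s:formula}

\subsection{The lower bound} We now show that essential cycles contribute to $h^1(\cO(-l))$ even if $\cO(-l)$ has fixed components. In this subsection $\tX$ satisfies (G) and $l\succ0$.

\begin{lemma}\label{lem:forced}
If $D$ satisfies {\rm(E3)}, then $\cO_D(-l)$ is trivial.
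\end{lemma}

\begin{proof}
For a canonical cycle $D'$ we have $Z_K-D'=c'l$ near $D'$ with $c'\ne0$. By Lemma \ref{lem:tors}, $\cO_{D'}(-l)$ is trivial if and only if $T_0(D')$ has a regular element. Such an element trivializes its bundle, so it is unique up to a scalar and elements of smaller carrier.

The canonical cycles $D'<D$ also satisfy (E3). By induction, $\cO_{D'}(-l)$ is trivial for all of them. Since $\chi(D)=0$, Lemma \ref{lem:interior}(b) gives
$$\dim T_0(D)=h^0(\cO_D)\ge n_l(D).$$
By Lemma \ref{lem:carrier}(b), some $\eta\in T_0(D)$ has a connected carrier $A$ which is not one of the $n_l(D)-1$ canonical cycles strictly below $D$. Choose $A$ minimal with this property. If $A=D$, we are done.

Suppose that $A<D$. Each canonical $D'\le A$ is the carrier of an element of $T_0(A)$. By Lemma \ref{lem:carrier}(a), a linear combination of these elements with connected carrier has a canonical carrier. So $\eta$ is not such a combination, and
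\begin{equation}\label{eq:h1A}
h^1(\cO_A)\ge n_l(A)+1.
\end{equation}

Next let $f\in H^0(\cO_A)$ vanish on $A_{red}$ and have connected carrier $A'$. Put $a=A-A'$ and $b=Z_K-A$. Then $a_v\ge1$ on $|A|$, and both $f\in H^0(\cO_{A'}(-a))$ and $\eta|_{A'}\in T_a(A')$ are regular. Their product is a regular element of $T_0(A')$. By the minimality of $A$, the cycle $A'$ is canonical. So the product, and hence each factor, has no zeros on $A'$.

Evaluating $df\wedge d\eta=0$ at a double point $E_v\cap E_w$ on $A'$ gives $a_vb_w=a_wb_v$. Near $A'$ the cycle $a+b=Z_K-A'$ is a positive multiple of $l$. Hence so is $a$, which means that $A'$ is interior to $A$. Moreover $f$ trivializes $\cO_{A'}(-a)$, so it is unique up to a scalar and sections of smaller carrier.

By Lemma \ref{lem:carrier}(b), the sections vanishing on $A_{red}$ form a space of dimension at most $i_l(A)$. Thus $h^0(\cO_A)\le1+i_l(A)$. Together with (\ref{eq:h1A}) this gives $\chi(A)\le i_l(A)-n_l(A)$, contradicting (E3).
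\end{proof}

\begin{prop}\label{prop:lower}
$h^1(\cO(-l))\ge\nu(l)$.
\end{prop}

\begin{proof}
We show by induction that, for each characteristic $D$, the dimension of $T_l(D)$ is at least the number of essential cycles $\le D$. Let $e$ be the number of essential cycles $<D$. The maximal characteristic cycles $D_i<D$ have disjoint, non-adjacent supports. So $T_l(D)$ contains $\bigoplus_iT_l(D_i)$, which has dimension at least $e$ and contains no regular element of $T_l(D)$.

Suppose that $D$ is essential. Under (E1), $T_l(D)=H^0(\cO_D(B))$ has a regular element. Under (E3) it has one by Lemmas \ref{lem:forced} and \ref{lem:tors}. Under (E2), $\dim T_l(D)\not\equiv e\pmod2$ by Lemma \ref{lem:parity}. In each case $\dim T_l(D)\ge e+1$.

To conclude, sum over the maximal characteristic cycles and use (\ref{eq:GR}).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}} Assume first that $\tX$ is generic, and let $l\succ0$. For every $l'\in l+L_{\ge0}$, formula (\ref{eq:compare}) and Proposition \ref{prop:lower} give
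\begin{equation}\label{eq:final}
h^1(\cO(-l))-\chi(l)\ \ge\ -\bchi(l')+\dim\frac{H^0(\cO(-l))}{H^0(\cO(-l'))}.
\end{equation}
Now let $l'-l$ be the fixed part of $\cO(-l)$. Then the last term vanishes and $\cO(-l')$ has no fixed components. By Theorem \ref{thm:shape}, equality holds in (\ref{eq:final}). Therefore
$$h^1(\cO(-l))=\chi(l)-\min_{l'\in l+L_{\ge0}}\bchi(l'),$$
and the minimum is attained in $\cS'$. For $l=E$ we have $\chi(E)=1$ and $(E+L_{\ge0})\cap\cS'=\cS\setminus\{0\}$. Hence $p_g=\gen(\Gamma)$.

For an arbitrary $\tX$, both parts of the theorem now follow from Proposition \ref{prop:generic}.\qed

\begin{corollary}\label{cor:hilb}
Let $\tX$ be generic.
\begin{enumerate}
\item For $l\in L$ with $l\ge E$, the Hilbert function of the divisorial filtration is
$$\dim H^0(\cO_{\tX})/H^0(\cO(-l))=\gen(\Gamma)+\min_{l'\in l+L_{\ge0}}\bchi(l').$$
\item For $l\succ0$, the bundle $\cO(-l)$ has no fixed components if and only if $\bchi(l)<\bchi(l')$ for all $l'\in l+L_{>0}$.
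\item The maximal ideal cycle $Z_{max}$ is the largest element of $\cS\setminus\{0\}$ at which $\bchi$ attains its minimum.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from (\ref{eq:compare}). We have seen that the sum of $l$ and the fixed part of $\cO(-l)$ minimizes $\bchi$ on $l+L_{\ge0}$. By (\ref{eq:final}), every minimizer $l'$ has $H^0(\cO(-l'))=H^0(\cO(-l))$, so this sum is the largest minimizer. This gives (2), and for $l=E$ it gives (3).
\end{proof}

\section{Elliptic graphs and Seifert homology spheres}\label{s:appl}

\subsection{The elliptic sequence}\label{ss:ell} Let $\Gamma$ be elliptic, that is, $\min_{l\in L_{>0}}\chi(l)=0$. Assume that the minimal resolution is good and that $\Gamma$ is its graph. The elliptic sequence of \cite{NNIII,NNell} consists of subgraphs $B_0\supset\dots\supset B_m$ with integral anti-canonical cycles $C'_0>\dots>C'_m$. They are all the connected, non-rational, numerically Gorenstein subgraphs of $\Gamma$ (see also \cite[\S3]{Las}).

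If $l\in\cS'\setminus\{0\}$, then (\ref{eq:chi}) and $\chi(D)\ge0$ show that every level cycle of $l$ is canonical. So it is one of the $C'_j$, with $B_j\ne\Gamma$.

Suppose that $Z_K\in L$, so that $B_0=\Gamma$, and take a generic Gorenstein structure. By \cite{Nell} we have $p_g=m+1$. Theorem \ref{thm:shape} and (\ref{eq:compare}) then give $\nu(Z_{max})=m+\chi(Z_{max})\ge m$. Hence \emph{the essential cycles of $Z_{max}$ are exactly $C'_1,\dots,C'_m$.}

If $Z_K\notin L$, then $\gen(\Gamma)$ can be smaller than $m+1$. Thus N\'emethi's theorem does not extend to $\Q$-Gorenstein elliptic singularities.

\begin{example}
Consider the star-shaped elliptic graph with self-intersections
$$(-2;\,-2;\,-2;\,-3,-2;\,-3,-2,-2).$$
It has $12Z_K=(58;29;29;28,14;30,20,10)$ and $m=1$, with
$$C'_0=(4;2;2;2,1;2,1,0),\qquad C'_1=(2;1;1;1,0;1,0,0).$$
Let $l\in\cS\setminus\{0\}$. If $C'_0$ is characteristic for $l$, then $l=n\,(10;5;5;4,2;6,8,10)$ for an integer $n\geq1$, and $\chi(l)=60n^2-5n$. If $C'_1$ is, then $l=n\,(34;17;17;16,14;18,20,*)$, and $\chi(l)\ge84n^2-17n$. In both cases $\bchi(l)>0$, since $\nu(l)\le2$. For all other $l$, including the fundamental cycle, $\bchi(l)=\chi(l)$. Hence $\gen(\Gamma)=1<m+1$.
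\end{example}

\subsection{Proof of Theorem \ref{thm:seifert}} Let $X$ be a Brieskorn complete intersection with link $\Sigma(p_1,\dots,p_n)$, and let $\tX$ be its minimal good resolution, on which $Z_K\ge0$. We use the following standard facts \cite{Nbook}. With $P=\prod p_i$, the coordinate $x_i$ has weight $P/p_i$, and this is its order along the central curve $E_0$. The central coefficient of $Z_K$ is $a+1$, where $a=(n-2)P-\sum_iP/p_i$. The genus $p_g(X)$ is the dimension of the part of weight $\le a$ of the graded ring of $X$.

Assume that $n\ge4$, or that $n=3$ and $1/p_1+2/p_2+2/p_3\le1$. Then $P/p_{n-1}+P/p_n\le a$. The functions $s=x_{n-1}$ and $t=x_n$ define elements of $H^0(\cO_{Z_K})=T_0(Z_K)$. The form $ds\wedge dt$ is non-zero and homogeneous, so as a section of $\Omega^2(E)$ it has order $P/p_{n-1}+P/p_n<a+1$ along $E_0$. Thus (G1) fails for $D=Z_K$ and $l=0$. By Lemma \ref{lem:gauss}, the number $h^0(\cO_{Z_K})=h^1(\cO_{Z_K})=p_g$ is not constant in the family \ref{ss:family}, all of whose members are Gorenstein.

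Conversely, consider the listed triples. The graphs of $(2,3,r)$, $(2,5,7)$, $(2,5,9)$ and $(3,4,5)$ are rational or elliptic, so the assertion follows from \cite{Artin,Nell}. For the remaining eight, let $l$ be the cycle of orders of $x_3$. It satisfies $(l,E_v)=-1$ at the end of the third leg and $(l,E_v)=0$ elsewhere, so the following table also determines the graphs.

\begin{center}\small
\begin{tabular}{c|c|l|l}
 & $p_g(X)$ & $Z_K$ & $l$\\ \hline
$(2,5,11)$ & 4 & $(24;12;10,5;3)$ & $(10;5;4,2;1)$\\
$(2,5,13)$ & 4 & $(30;15;24,18,12,6;21,12,3)$ & $(10;5;8,6,4,2;7,4,1)$\\
$(2,5,17)$ & 6 & $(42;21;9;13,8,3)$ & $(10;5;2;3,2,1)$\\
$(2,5,19)$ & 6 & $(48;24;29,10;43,38,\dots,3)$ & $(10;5;6,2;9,8,\dots,1)$\\
$(2,7,9)$ & 4 & $(32;16;23,14,5;25,18,11,4)$ & $(14;7;10,6,2;11,8,5,2)$\\
$(3,4,7)$ & 3 & $(24;16,8;18,12,6;14,4)$ & $(12;8,4;9,6,3;7,2)$\\
$(3,4,11)$ & 5 & $(44;15;33,22,11;40,36,\dots,4)$ & $(12;4;9,6,3;11,10,\dots,2)$\\
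$(3,5,7)$ & 4 & $(35;12;28,21,14,7;30,25,\dots,5)$ & $(15;5;12,9,6,3;13,11,\dots,3)$
\end{tabular}
\end{center}

In each row $\chi(l)=-1$. For $c=1,\dots,p_g(X)-2$ the positive part of $Z_K-cl$ is an exact level cycle. For $c\ge3$ it avoids the end of the third leg, so it is canonical. Hence $N(l)\ge p_g(X)-2$.

On the other hand, $\cO(-l)$ has no fixed components, and (\ref{eq:compare}) gives $h^1(\cO(-l))\le p_g(X)-2$. By Lemma \ref{lem:exist} and Proposition \ref{prop:alless}, $\nu(l)=p_g(X)-2$. Therefore $\gen(\Gamma)\ge1-\bchi(l)=p_g(X)$. By Theorem \ref{thm:main}, every Gorenstein singularity with this link has geometric genus at least $p_g(X)$.

The opposite inequality holds for every analytic structure, because a weighted homogeneous singularity with rational homology sphere link has the largest geometric genus in its topological type (\cite{NS}, see also \cite[\S2.2]{NNell}).\qed

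\end{document}
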